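\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Ebar}{\overline{E}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Lbold}{\mathbf{L}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Garith}{\mathrm{G}_{\mathrm{arith}}}
\newcommand{\Ggeom}{\mathrm{G}_{\mathrm{geom}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
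\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Independence of $\ell$ from the theory of weights]
{Independence of $\boldsymbol{\ell}$ of Monodromy Groups\\
from the Theory of Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a semisimple compatible system of lisse sheaves, pure of integer weight, on a smooth curve over a finite field. Chin proved that, after a finite extension of the coefficient field, the identity components of its arithmetic monodromy groups and their tautological representations all come from one split reductive group and one representation over a number field. His proof and the later ones rest on the Langlands correspondence for function fields. We give a short proof whose only deep input is Deligne's \emph{Weil~II}. It uses no automorphic forms, no $p$-adic estimates and no Frobenius tori. The main point is that the multiplicative relations among the zeros of a randomly twisted $L$-function reveal how the underlying sheaf decomposes into irreducibles.
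\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Fix a smooth connected curve $X$ over a finite field of characteristic~$p$, and a number field $E$. An \emph{$E$-compatible system} $\Lbold=\{\Lcal_\lambda\}$ on $X$ consists of one lisse $E_\lambda$-sheaf for each finite place $\lambda\nmid p$ of $E$, subject to the following condition: at each closed point $x$, all the $\det(1-T\Frob_x,\Lcal_\lambda)$ are one and the same element of $E[T]$. The Zariski closure of the image of $\pi_1(X)$ acting on a stalk of $\Lcal_\lambda$ is the \emph{arithmetic monodromy group} $\Garith(\Lcal_\lambda)$. We write $\sigma_\lambda$ for its representation on that stalk. The geometric fundamental group gives, in the same way, the \emph{geometric monodromy group} $\Ggeom(\Lcal_\lambda)$.

One expects these groups not to depend on $\lambda$. Serre \cite{Serre} proved this for the group of components and for a maximal torus. Larsen and Pink used the theory of weights to show that, for a pure system, the groups $\Ggeom(\Lcal_\lambda)^0$ become isomorphic over $\bC$. They could match the representations only under an irreducibility hypothesis (cf.~\cite{LP95}, Th.~2.4). The full statement for identity components is the following.

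\begin{theorem}[C.~Chin]
\label{thm:main}
{\rm (See \cite{Chin}, Th.~1.4.)}
Suppose that the sheaves $\Lcal_\lambda$ are semisimple and pure of some integer weight $w$. Then there are a finite extension $F$ of $E$, a connected split reductive $F$-group $G_0$, and a representation $\sigma_0$ of $G_0$ over $F$, such that the following hold for every finite place $\lambda\nmid p$ of $F$ (whose restriction to $E$ is again called~$\lambda$).
\begin{itemize}
\item[(i)] There is an isomorphism of $F_\lambda$-groups
$$G_0\otimes_F F_\lambda\ \cong\ \Garith(\Lcal_\lambda)^0\otimes_{E_\lambda}F_\lambda .$$
\item[(ii)] It can be chosen so that $\sigma_0\otimes_F F_\lambda$ and $\sigma_\lambda\otimes_{E_\lambda}F_\lambda$ become isomorphic representations.
\end{itemize}
\end{theorem}

Since $\Ggeom(\Lcal_\lambda)^0$ is the derived group of $\Garith(\Lcal_\lambda)^0$ (cf.~(\ref{thm:Deligne})(a) and (\ref{lemma:centre})), one recovers \cite{Chin}, Th.~1.6:

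\begin{corollary}
Assertions {\rm (i)} and {\rm (ii)} hold for the groups $\Ggeom(\Lcal_\lambda)^0$, with $G_0$ replaced by its derived group and $\sigma_0$ by its restriction.
\end{corollary}

Chin's proof draws on Lafforgue's work \cite{Lafforgue} twice. The Langlands correspondence matches the irreducible representations of the monodromy groups at two places. The cohomology of the stacks of shtukas, combined with alterations and crystalline cohomology, bounds the denominators of the Frobenius slopes, so that Serre's theory yields a maximal Frobenius torus. A separate reconstruction theorem for reductive groups then finishes the argument. The later extensions of the theorem by Drinfeld \cite{Drinfeld}, by B\"ockle, Gajda and Petersen \cite{BGP}, and by D'Addezio \cite{DAddezio} also rest on the Langlands correspondence.

The proof given here uses none of these tools. Besides the trace formula, \v{C}ebotarev's theorem and the basic theory of reductive and compact groups, it needs only the three results of Deligne recalled in~(\ref{thm:Deligne}).

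Here is the strategy. The difficulty is to compare the decompositions $\Mcal=\bigoplus\Mcal_i$ and $\Mcal'=\bigoplus\Mcal'_j$ of two compatible sheaves into irreducibles. Twist both by a random Kummer character. They still have the same $L$-function, a polynomial which is now factored in two ways. The normalized inverse zeros of the factor belonging to $\Mcal_i$ behave, up to a root of unity, like the eigenvalues of a random special unitary matrix. So their product is a root of unity, and they satisfy no further multiplicative relation. This property refers only to the polynomial, so the two factorizations must agree. (A factor with finite monodromy is an exception, but a finite group needs no comparison of coefficient fields.) We deduce in \S\ref{sect:constituents} that each $\Mcal_i$ has asymptotically the same traces as some $\Mcal'_j$.

This asymptotic statement is weaker than what Lafforgue's theorem gives, but it is enough. In \S\ref{sect:indep} we apply it to a single tensor construction. A limit of Frobenius classes then provides a common maximal torus on which the irreducible constituents have the same characters. Two elementary propositions, proved in \S\ref{sect:tori}, read off the roots from these characters and produce the field~$F$. A reader who prefers to quote Lafforgue's theorem can replace the analytic part by one paragraph; see~(\ref{rmk:Lafforgue}). We do not need, and do not reprove, Chin's supplementary results on slopes and Frobenius tori (\cite{Chin}, Th.~3.2 and Cor.~6.9).

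Several ideas below are borrowed. The plan of comparing irreducible characters on a common torus is Chin's, and (\ref{prop:roots}) is an easy substitute for the reconstruction theorems of \cite{Chin}, Th.~6.7, and \cite{KLV}. Proposition (\ref{prop:split}) is a variant of the $\Gamma$-regular elements of Larsen and Pink \cite{LP92}, which B\"ockle and Hui \cite{BH} use for the same purpose over number fields. Computing the monodromy of a family of twists from moments is Katz's method \cite{KatzMMP}, and the use of the fourth moment is Larsen's alternative \cite{KatzLarsen}. Sawin \cite{Sawin} treats several sheaves at once by means of mixed fourth moments. Kowalski \cite{Kowalski} derives multiplicative independence of zeros from large monodromy. Monodromy is also used to isolate a factor of a zeta function in Deligne's gcd theorem (\cite{WeilII}, \S4.5). What is new, as far as I know, is the use of these ideas to match irreducible constituents across two coefficient fields, and with it the removal of the automorphic input from~(\ref{thm:main}).

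\section{Definitions and notation}
\label{sect:notation}

\subsection{}
\label{sect:sheaves}
Let $k$ be a finite field with $q$ elements and characteristic $p$, and let $k_n$ be its extension of degree $n$. A \emph{variety} $U$ is a smooth, separated, geometrically connected $k$-scheme of finite type and positive dimension. Thus $\#U(k_n)\sim q^{n\dim U}$. A point $u\in U(k_n)$ has a geometric Frobenius class $\Frob_u$ in $\pi_1(U)$, of degree~$n$.

We shall compare two finite places $\lambda,\lambda'\nmid p$ of $E$. Embed $E$ in $\bC$, and choose $E$-isomorphisms $\Ebar_\lambda\cong\bC\cong\Ebar_{\lambda'}$. Unless it is called constructible, a \emph{sheaf} is a lisse sheaf with coefficients in $\Ebar_\lambda$ or in $\Ebar_{\lambda'}$. We speak of the two \emph{kinds} of sheaves, and mark those of the second kind with a prime. A sheaf $\Fcal$ of either kind gives a complex representation $[\Fcal]$ of $\pi_1(U)$, two complex monodromy groups, and a trace function
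$$\tr_{\Fcal}(u)=\tr\,[\Fcal](\Frob_u).$$
Only the topology for which $[\Fcal]$ is continuous depends on the kind. In particular, \emph{a sheaf with finite arithmetic monodromy group may be regarded as being of either kind.}

Two sheaves are \emph{compatible} if every $\Frob_u$ has the same characteristic polynomial on both. A sheaf is \emph{pure of weight $w$} if, for all $u\in U(k_n)$, the eigenvalues of $\Frob_u$ are algebraic numbers all of whose conjugates have absolute value $q^{nw/2}$. For a unit $c$ of the valuation ring of the coefficient field, $c^{\deg}$ denotes the sheaf of rank one on which $\Frob_u$ acts by $c^n$. Recall that a sheaf is semisimple if and only if its arithmetic monodromy group has reductive identity component.

\subsection{}
\label{sect:limits}
To make constant twists disappear in the limit, we let $n$ tend to infinity only along a sequence for which
\begin{equation}
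\label{eqn:sequence}
c^n\longrightarrow 1\qquad\text{for every algebraic $c\in\bC$ with $|c|=1$.}
\end{equation}
Such a sequence exists: enumerate these numbers as $c_1,c_2,\dots$, and use Dirichlet's approximation theorem to find $n_m>m$ with $|c_a^{n_m}-1|<1/m$ for all $a\le m$. Any integer $e\geq1$ divides almost all of its terms, as one sees by taking for $c$ a root of unity. The sequence of quotients $n/e$ again satisfies (\ref{eqn:sequence}). Hence we may replace $k$ by a finite extension without changing any limit. We also pass freely to subsequences, which will happen only finitely often.

For bounded functions $f,g$ on $\coprod_n U(k_n)$, we put
$$\langle f,g\rangle=\lim_n\frac1{\#U(k_n)}\sum_{u\in U(k_n)}f(u)\overline{g(u)},
\qquad \|f\|^2=\langle f,f\rangle,$$
after passing to a subsequence along which the limit exists. The symbol $\bE$ denotes expectation.

\section{Equidistribution of Frobenius classes}
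\label{sect:equidistribution}

We begin with the results that we quote.

\begin{theorem}[P.~Deligne]
\label{thm:Deligne}
Let $\Fcal$ be a sheaf on a variety $U$, with arithmetic and geometric monodromy groups $G$ and $H$.
\begin{itemize}
\item[(a)] {\rm (\cite{WeilII}, Cor.~1.3.9.)} If $\Fcal$ is semisimple, then $H^0$ is a semisimple group.
\item[(b)] {\rm (\cite{WeilII}, Th.~3.3.1.)} If $\Fcal$ is pure of weight $0$ and $\pi:U\to Y$ is a morphism of varieties, then $\mathrm R^a\pi_!\Fcal$ has a finite filtration whose quotients are constructible sheaves, pointwise pure of integer weights $\le a$.
\item[(c)] {\rm (\cite{WeilII}, Th.~3.5.3; \cite{KatzSarnak}, Th.~9.2.6.)} Suppose that $\Fcal$ is semisimple and pure of weight $0$, and that $G=H$. Let $K\subseteq H$ be a maximal compact subgroup. Then the semisimple part of each $[\Fcal](\Frob_u)$ is conjugate in $H$ to an element $\theta_u$ of $K$. For every continuous class function $\varphi$ on $K$, the mean of $\varphi(\theta_u)$ over $U(k_n)$ tends to the Haar integral of~$\varphi$.
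\end{itemize}
\end{theorem}

The next lemma is the usual way of arranging that $G=H$ (cf.~\cite{WeilII}, \S1.3).

\begin{lemma}
\label{lemma:centre}
Let $\Fcal$ be semisimple and pure of weight $w$. After a finite extension of $k$, there are a central torus $Z\subseteq G$ with $G=ZH$ and an element $z\in Z$ with the following properties. The formula $g\mapsto z^{-\deg g}[\Fcal](g)$ defines a sheaf $\Fcal^\circ$, pure of weight $0$, both of whose monodromy groups equal $H$; and $q^{-nw/2}z^n\to1$.
\end{lemma}

\begin{proof}
Let $Z$ be the connected centre of the reductive group $G^0$. Since $G/H$ is commutative, $H$ contains the derived group of $G^0$. So $ZH$ has finite index in $G$, and after extending $k$ we have $G=ZH$. Both $Z$ and $H$ are normal, and $Z\cap H$ is finite by (\ref{thm:Deligne})(a). The commutator with an element of $H$ maps the connected group $Z$ into this finite group, so $Z$ is central.

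Choose $z\in Z$ such that the elements of degree $1$ in $\pi_1(U)$ map into $zH$. Those of degree $n$ then map into $z^nH$. Let $c$ be an eigenvalue of $z$, and take the determinant of a Frobenius element on the corresponding eigenspace. As every character of $H$ has finite order, we find that $c$ is a unit in the coefficient field, and is algebraic with all conjugates of absolute value $q^{w/2}$. Twisting each eigenspace by $(c^{-1})^{\deg}$ gives $\Fcal^\circ$. The last assertion follows from~(\ref{eqn:sequence}).
\end{proof}

\subsection{The limit pair}
\label{sect:pair}
Let $\Fcal$ and $\Fcal'$ be compatible sheaves on $U$, semisimple and pure of weight $w$. Apply (\ref{lemma:centre}) to both, and then apply (\ref{thm:Deligne})(c) to $\Fcal^\circ$ and $\Fcal'^\circ$. For $u\in U(k_n)$ we obtain $\theta_u\in K$ and $\theta'_u\in K'$, which we are free to conjugate in $K$ and $K'$. The semisimple parts of $\Frob_u$ in $G$ and $G'$ are conjugate to
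$$z^n\theta_u\qquad\text{and}\qquad z'^n\theta'_u .$$
Choose $u$ uniformly at random in $U(k_n)$. Since $K\times K'$ is compact, $(\theta_u,\theta'_u)$ converges in law along a subsequence to a random element $(\theta,\theta')$ of $K\times K'$. We call it a \emph{limit pair} of $(\Fcal,\Fcal')$. It has the following properties.
\begin{itemize}
\item[(a)] The conjugacy class of $\theta$ is distributed like that of a Haar-random element of $K$, and likewise for $\theta'$. This is (\ref{thm:Deligne})(c).
\item[(b)] Almost surely, $\theta$ and $\theta'$ have the same characteristic polynomial. Indeed, this holds for $q^{-nw/2}z^n\theta_u$ and $q^{-nw/2}z'^n\theta'_u$, and the central factors tend to~$1$.
\item[(c)] If a sheaf $\Mcal$ comes from a representation of $G$ and is pure of weight $0$, then $\tr_{\Mcal}(u)=\tr(\theta_u|\Mcal)+o(1)$, uniformly in $u$; likewise for $G'$. Indeed, the eigenvalues of $z$ on $\Mcal$ are algebraic of absolute value $1$, so (\ref{eqn:sequence}) applies.
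\end{itemize}
Properties (a) and (c) involve one sheaf at a time. Applied to a direct sum and combined with Schur's orthogonality relations, they give:
\begin{itemize}
\item[(d)] If $\Mcal_1$ and $\Mcal_2$ are geometrically irreducible sheaves \emph{of the same kind}, pure of weight $0$, then $\langle\tr_{\Mcal_1},\tr_{\Mcal_2}\rangle$ equals $1$ if they are geometrically isomorphic, and $0$ otherwise.
\end{itemize}

\section{Constituents of compatible sheaves}
\label{sect:constituents}

The goal of this section is the following result, which takes the place of the Langlands correspondence.

\begin{theorem}
\label{thm:match}
Let $X$ be an affine variety of dimension one. Let $\Mcal=\bigoplus_i\Mcal_i$ and $\Mcal'=\bigoplus_j\Mcal'_j$ be compatible sheaves on $X$, pure of weight $0$, with geometrically irreducible summands. Write $f_i$ and $f'_j$ for the trace functions of the summands. Then, along a subsequence, for each $i$ there is a $j$ with $\|f_i-f'_j\|=0$, and for each $j$ there is such an~$i$.
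\end{theorem}

\subsection{Constructions}
\label{sect:twists}
Put $d=4\rank\Mcal$. Embed $X$ in an affine space, and let $Y$ be the affine space of polynomials of degree $\le2d$ in the coordinates. Extend $k$ so that $k^\times$ has a complex character $\chi$ with $\chi^2\ne1$, and set $\chi(0)=0$. For $x\in X(k_n)$ and $y\in Y(k_n)$, put
$$\varepsilon_x(y)=\chi\bigl(\mathrm N_{k_n/k}\,y(x)\bigr).$$
On the open subset $\Omega\subset X\times Y$ where $y(x)\neq0$, this is the trace function of a Kummer sheaf $\Kcal$. It has rank one and finite order, so it is of either kind. Let $\pi:\Omega\to Y$ be the projection; its fibre $X_y$ is the complement in $X$ of the zeros of~$y$.

The polynomials having a simple zero on $X\otimes\kbar$ form a nonempty open subset of $Y$, namely the image of the \'etale locus of $\{y(x)=0\}\to Y$. For such a $y$, the compactly supported cohomology of $\Mcal_i\otimes\Kcal$ on $X_y\otimes\kbar$ is concentrated in degree $1$. Indeed, $\mathrm H^0_c$ vanishes because the curve is affine, and $\mathrm H^2_c$ vanishes because inertia at a simple zero acts through a nontrivial scalar character. By the trace formula,
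$$L(X_y,\Mcal_i\otimes\Kcal,T)=\det\bigl(1-T\Frob_y,\ \mathrm R^1\pi_!(\Mcal_i\otimes\Kcal)\bigr).$$
The same holds for each $\Mcal'_j$.

Filter all these direct images as in (\ref{thm:Deligne})(b). Choose a dense open $U\subseteq Y$, consisting of polynomials with a simple zero, on which all the quotients are lisse. Define a sheaf $\Ncal_i$ on $U$ by taking the sum of the quotients of weight $1$ in $\mathrm R^1\pi_!(\Mcal_i\otimes\Kcal)$, semisimplifying, and twisting by $(q^{-1/2})^{\deg}$. Define $\Ncal'_j$ in the same way, and put
$$\Ncal=\bigoplus_i\Ncal_i,\qquad\Ncal'=\bigoplus_j\Ncal'_j .$$
These sheaves are semisimple and pure of weight $0$. They are also \emph{compatible}. Indeed, on either of them the eigenvalues of $\Frob_y$ are the numbers $q^{-n/2}\beta$, where $\beta$ runs over the inverse zeros of absolute value $q^{n/2}$ of the polynomial
$$L(X_y,\Mcal\otimes\Kcal,T)=L(X_y,\Mcal'\otimes\Kcal,T).$$
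The quotients we discarded have weight $\le0$. So, for $y\in U(k_n)$,
\begin{equation}
\label{eqn:trace}
\tr_{\Ncal_i}(y)=\widehat{f_i}(y)+O(q^{-n/2}),
\quad\text{where}\quad
\widehat f(y)=-q^{-n/2}\!\!\sum_{x\in X(k_n)}\!\!f(x)\,\varepsilon_x(y),
\end{equation}
and similarly for $\Ncal'_j$.

For the rest of this section, $(\theta,\theta')\in K\times K'$ is a limit pair of $(\Ncal,\Ncal')$, and
$$\xi_i=\tr(\theta|\Ncal_i),\qquad\xi'_j=\tr(\theta'|\Ncal'_j).$$
We compare these with a centred, circularly symmetric, complex Gaussian vector $(\gamma_i,\gamma'_j)$ whose covariance matrix is the Gram matrix of the functions $f_i,f'_j$ for $\langle\ ,\ \rangle$.

\begin{lemma}
\label{lemma:moments}
A polynomial of degree $\le d$ in the $\xi_i,\xi'_j$ and their complex conjugates has the same expectation as the corresponding polynomial in the $\gamma_i,\gamma'_j$.
\end{lemma}

\begin{proof}
Let $y$ be uniform in $Y(k_n)$. By Lagrange interpolation, its values at any $2d$ distinct points of $X(k_n)$ are independent and uniform in $k_n$. So any $2d$ of the $\varepsilon_x$ are independent, and
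$$\bE\,\varepsilon_x=\bE\,\varepsilon_x^2=0,\qquad \bE\,|\varepsilon_x|^2=1-q^{-n}.$$
Take $g_1,\dots,g_a,h_1,\dots,h_b$ among the $f_i,f'_j$, with $m=a+b\le2d$. Expand the expectation of
$$Q=\widehat{g_1}\cdots\widehat{g_a}\ \overline{\widehat{h_1}\cdots\widehat{h_b}}$$
as $q^{-nm/2}$ times a sum over $m$-tuples of points of $X(k_n)$. A tuple in which some point occurs exactly once contributes $0$. Among the other tuples, those in which some point occurs at least three times number $O(q^{n(m-1)/2})$, and are negligible. In the remaining tuples each point occurs twice, and the contribution is $0$ unless each $\varepsilon_x$ is paired with $\overline{\varepsilon_x}$. Therefore
$$\bE\,Q\ \longrightarrow\ \sum_{\tau}\ \prod_{e=1}^a\langle g_e,h_{\tau(e)}\rangle,$$
where $\tau$ runs over the bijections $\{1,\dots,a\}\to\{1,\dots,b\}$. By Wick's formula, this is the Gaussian moment.

If $m\le d$, the same computation shows that $\bE\,|Q|^2$ stays bounded. The complement of $U(k_n)$ in $Y(k_n)$ has density tending to $0$. By the Cauchy--Schwarz inequality, the mean of $Q$ over $U(k_n)$ therefore has the same limit as its mean over $Y(k_n)$. Now apply (\ref{eqn:trace}) and (\ref{sect:pair})(c).
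\end{proof}

Call an index $i$ \emph{large} if the geometric monodromy group of $\Ncal_i$ is infinite. Let $\Sigma$ be the set of those eigenvalues of $\theta$ on $\Ncal$ which are not roots of unity. A \emph{block} is a nonempty subset of $\Sigma$ whose product is a root of unity, and which is minimal with this property.

\begin{lemma}
\label{lemma:blocks}
Each $\Ncal_i$ is geometrically irreducible. Almost surely, $\theta$ has no repeated eigenvalue on any $\Ncal_i$ with $i$ large, and the blocks are exactly the sets of eigenvalues of $\theta$ on these~$\Ncal_i$. The same holds for $\theta'$ and the~$\Ncal'_j$.
\end{lemma}

\begin{proof}
By (\ref{lemma:moments}), for any two indices $i$ and $e$,
$$\bE\,\xi_i\overline{\xi_e}=\langle f_i,f_e\rangle,
\qquad
\bE\,(|\xi_i|^2-1)(|\xi_e|^2-1)=|\langle f_i,f_e\rangle|^2 .$$
By (\ref{sect:pair})(a), the left-hand sides are inner products of characters of $K$, and by (\ref{sect:pair})(d) we have $\|f_i\|=1$. The first formula shows that $\Ncal_i$ is an irreducible representation of $K$. Since $|\xi_i|^2-1$ is the character of $\mathfrak{sl}(\Ncal_i)$, the second shows that $\mathfrak{sl}(\Ncal_i)$ is irreducible too; in particular $\rank\Ncal_i\ge2$. Together they show that $\Ncal_i\not\cong\Ncal_e$ implies $\mathfrak{sl}(\Ncal_i)\not\cong\mathfrak{sl}(\Ncal_e)$, as representations of~$K$.

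Let $I$ contain one large index for each $K$-isomorphism class of the $\Ncal_i$ with $i$ large. The complexified Lie algebra of $K$ is semisimple by (\ref{thm:Deligne})(a). So it embeds as a subrepresentation of $\bigoplus_{i\in I}\mathfrak{sl}(\Ncal_i)$, with nonzero projection to every summand. As the summands are irreducible and pairwise non-isomorphic, it is the whole sum. Thus
$$K^0=\prod_{i\in I}\SU(\Ncal_i).$$

Our assertion concerns only the class of $\theta$, so we may take $\theta$ to be Haar-random and condition on its component in $K$. Each $\det\Ncal_i$ has finite order on $K$. Hence $\theta$ acts on the $\Ncal_i$, for $i\in I$, as $\zeta_is_i$, where the $\zeta_i$ are fixed roots of unity and the $s_i\in\SU(\Ncal_i)$ are independent and Haar-random. A nontrivial character of a compact torus takes a root of unity as its value only on a null set. By Weyl's integration formula, the following therefore holds almost surely: a monomial in the eigenvalues of $\theta$ on $\bigoplus_{i\in I}\Ncal_i$ is a root of unity if and only if its exponents are constant on each $\Ncal_i$.

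In particular these eigenvalues are distinct, none is a root of unity, and their minimal relations are as claimed. They make up all of $\Sigma$, because $\theta$ has finite order on $\Ncal_i$ when $i$ is not large.
\end{proof}

\begin{proof}[Proof of~(\ref{thm:match})]
By symmetry, it is enough to find $j$ for a given $i$.

Suppose that $i$ is large. The blocks depend only on the characteristic polynomial, so by (\ref{sect:pair})(b) they are almost surely the same for $\theta$ and $\theta'$. By (\ref{lemma:blocks}), $\xi_i$ is the sum of a block, and the sum of any block is one of the $\xi'_j$. Hence $\prod_j(\xi_i-\xi'_j)=0$ almost surely, and (\ref{lemma:moments}) gives
$$\bE\,\prod_j|\gamma_i-\gamma'_j|^2=0 .$$
Now $\gamma_i-\gamma'_j$ is Gaussian of variance $\|f_i-f'_j\|^2$, and a Gaussian of positive variance is almost surely nonzero. So one of these variances vanishes.

Suppose that $i$ is not large. Then the corresponding summand $\Ncal_i^\circ$ of $\Ncal^\circ$ has finite arithmetic monodromy group. By (\ref{sect:sheaves}) we may regard it as a sheaf of the same kind as the $\Ncal'_j$. Hence (\ref{lemma:moments}), (\ref{lemma:blocks}) and (\ref{sect:pair})(c,d) give
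$$\langle f_i,f'_j\rangle=\bE\,\xi_i\overline{\xi'_j}
=\langle\tr_{\Ncal_i^\circ},\tr_{\Ncal'_j}\rangle\in\{0,1\}
\qquad\text{for all $j$}.$$
By compatibility and (\ref{sect:pair})(d), we have $\sum_j\langle f_i,f'_j\rangle=\sum_e\langle f_i,f_e\rangle\ge1$. So $\langle f_i,f'_j\rangle=1$ for some $j$. Since $\|f_i\|=\|f'_j\|=1$, this means that $\|f_i-f'_j\|=0$.
\end{proof}

\section{Maximal tori and roots}
\label{sect:tori}

The two propositions of this section do not depend on \S\S\ref{sect:equidistribution}--\ref{sect:constituents}. The first supplies the field $F$. For this purpose a Frobenius element need not generate a maximal torus; it is enough that it separate the weights.

\begin{proposition}
\label{prop:split}
Let $\Lbold$ be a semisimple $E$-compatible system on $X$. There is a finite extension $F$ of $E$ such that $\Garith(\Lcal_\lambda)^0\otimes_{E_\lambda}F_\lambda$ is split for every finite place $\lambda\nmid p$ of~$F$.
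\end{proposition}

\begin{proof}
Let $r$ be the rank of $\Lbold$. The eigenvalues of any $\Frob_x$ generate an extension of $E$ of degree at most $r!$. So there is an integer $N\geq1$, independent of $x$, which kills every root of unity that is a ratio of two of them. Let $\nu(x)$ be the number of distinct eigenvalues of $\Frob_x^N$. It does not depend on $\lambda$, and it is unchanged if $N$ is replaced by a multiple. Choose a closed point $x$ with $\nu(x)$ maximal, and let $F$ be generated over $E$ by the eigenvalues of $\Frob_x$.

Fix $\lambda$ and put $G=\Garith(\Lcal_\lambda)\otimes_{E_\lambda}F_\lambda$. Let $\omega$ be the number of distinct weights in $\sigma_\lambda$ of a maximal torus of $G^0$ over $\overline{F}_\lambda$. The elements $g\in G^0$ for which $g^N$ has at least $\omega$ distinct eigenvalues form a nonempty open subset of $G$, stable under conjugation. By \v{C}ebotarev's theorem it contains a Frobenius element. Hence $\nu(x)\ge\omega$.

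Choose $m\geq1$ with $\Frob_x^{mN}\in G^0$. Let $s$ be the semisimple part of this element, and let $T\ni s$ be a maximal torus of $G^0$ over $\overline{F}_\lambda$. Every eigenspace of $s$ is a sum of weight spaces of $T$, and there are at least $\omega$ eigenspaces. So the weight spaces are the eigenspaces of $s$, which are defined over $F_\lambda$. Thus $T$ lies in the split $F_\lambda$-torus of automorphisms acting by a scalar on each eigenspace. A subtorus of a split torus is defined and split over the ground field, which proves the proposition.
\end{proof}

Put $M=\bigwedge^{\bullet}\End(\bC^r)$, the full exterior algebra, regarded as a representation of $\GL_r(\bC)$. Write $\mathrm X^*$ and $\mathrm X_*$ for groups of characters and cocharacters.

\begin{proposition}
\label{prop:roots}
Let $G,G'\subseteq\GL_r(\bC)$ be connected reductive groups with a common maximal torus $T$. Let $S\subseteq T$ be a subtorus through which all coroots of both groups factor. Suppose that the irreducible constituents of $M$ under $G$ and under $G'$ give the same set of isomorphism classes of representations of $S$. Then $(G,T)$ and $(G',T)$ have the same roots and coroots.
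\end{proposition}

\begin{proof}
The form $(a,b)=\tr(ab)$ on $\Lie T$ is positive definite on $\mathrm X_*(T)\otimes\bR$ and invariant under both Weyl groups. Use it to identify this space with its dual. Then $\alpha^\vee=2\alpha/(\alpha,\alpha)$ for every root $\alpha$ of either group. So the roots lie in $\mathrm X_*(S)\otimes\bR$. Restriction of characters to $S$ is the orthogonal projection onto this subspace, so we may identify roots with their restrictions to $S$.

Choose a total order on the group $\mathrm X^*(S)$, compatible with addition. It determines positive roots for $G$ and $G'$, and sets of simple roots $\Delta$ and $\Delta'$. As the simple roots and their orthogonal reflections generate all the roots, it suffices to prove that $\Delta=\Delta'$.

For each irreducible constituent of $M$ under $G$, form the differences between its largest $S$-weight and its other $S$-weights. Let $P$ be the monoid generated by all these differences. By hypothesis, $G'$ gives the same monoid. The theory of highest weights shows that $P\subseteq\bN\Delta$. Conversely, $M$ contains $\bigwedge^\bullet\Lie G$. In it, the exterior product of the positive root vectors is a highest weight vector, whose weight $\delta$ is the sum of the positive roots. For $\alpha\in\Delta$ we have $(\delta,\alpha^\vee)=2$, so $\delta-\alpha$ is a weight of the constituent which this vector generates. Hence $\alpha\in P$.

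Thus $\bN\Delta=P=\bN\Delta'$, and both $\Delta$ and $\Delta'$ are the set of indecomposable elements of~$P$.
\end{proof}

\section{Independence of $\ell$}
\label{sect:indep}

\subsection{Hypotheses}
\label{sect:hypotheses}
Let $\Lbold$ be as in (\ref{thm:main}), of rank $r$. Fix two places $\lambda,\lambda'$ as in (\ref{sect:sheaves}), and put $\Fcal=\Lcal_\lambda\otimes\Ebar_\lambda$ and $\Fcal'=\Lcal_{\lambda'}\otimes\Ebar_{\lambda'}$. Let $G\supseteq H$ and $G'\supseteq H'$ be their arithmetic and geometric monodromy groups.

Neither the hypotheses nor the linear groups $G^0$ and $G'^0$ change if we replace $X$ by a dense open subset or by a connected finite \'etale cover. Taking for $k$ the field of constants, we may therefore assume that $X$ is affine and geometrically connected, that $H$ and $H'$ are connected, and that the conclusion of (\ref{lemma:centre}) holds for both sheaves. Then $G=ZH$ and $G'=Z'H'$ are connected, with derived groups $H$ and~$H'$.

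\subsection{Constructions}
\label{sect:constructions}
Choose a maximal compact subgroup $K$ of $H$ and a maximal torus $S_c$ of $K$. The Zariski closure $S$ of $S_c$ is a maximal torus of $H$, and $T=ZS$ is a maximal torus of $G$. Choose a basis of the stalk of $\Fcal$ in which $T$ is diagonal, and do the same for $\Fcal'$. In this way $G$ and $G'$ become subgroups of $\GL_r(\bC)$.

The representation $M$ of \S\ref{sect:tori} gives compatible sheaves
$$\Mcal=\textstyle\bigwedge^\bullet\End(\Fcal)=\bigoplus_i\Mcal_i,
\qquad
\Mcal'=\bigwedge^\bullet\End(\Fcal')=\bigoplus_j\Mcal'_j,$$
pure of weight $0$, which we have decomposed into irreducibles. The summands are geometrically irreducible, because $Z$ and $Z'$ act on them by scalars.

\begin{proposition}
\label{prop:compare}
After reordering the basis for $\Fcal'$, we have $T=T'$, and the groups $G$ and $G'$ have the same roots and coroots.
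\end{proposition}

\begin{proof}
Apply (\ref{thm:match}) to $\Mcal$ and $\Mcal'$, and say that $i$ and $j$ \emph{match} if $\|f_i-f'_j\|=0$. Then form a limit pair $(\theta,\theta')$ of $(\Fcal,\Fcal')$, taking all $\theta_x$ in $S_c$ and all $\theta'_x$ in $S'_c$. By (\ref{sect:pair})(c), almost every value $(t,t')$ of this pair satisfies
\begin{equation}
\label{eqn:characters}
\tr(t|\Mcal_i)=\tr(t'|\Mcal'_j)\qquad\text{whenever $i$ and $j$ match.}
\end{equation}
Call $t\in S_c$ \emph{generic} if no nonzero element of the countable ring $\bZ[\mathrm X^*(S)]$ vanishes at $t$. The other points of $S_c$ form a null set, stable under the Weyl group. So $\theta$ is almost surely generic, by (\ref{sect:pair})(a) and Weyl's integration formula, and so is $\theta'$. Fix $(t,t')$ in the support of the law of $(\theta,\theta')$, with $t$ and $t'$ generic and satisfying (\ref{eqn:characters}).

There are points $x\in X(k_n)$, with $n\to\infty$, for which $(\theta_x,\theta'_x)\to(t,t')$. By compatibility, the diagonal matrices $z^n\theta_x$ and $z'^n\theta'_x$ differ by a permutation of their entries. Some permutation occurs infinitely often, and we reorder the basis for $\Fcal'$ so that it becomes the identity. Then
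\begin{equation}
\label{eqn:Frobenius}
z^n\theta_x=z'^n\theta'_x\qquad\text{for infinitely many of these points $x$.}
\end{equation}
Dividing by $q^{nw/2}$ and passing to the limit, we get $t=t'$.

By genericity, a character of the diagonal torus is trivial on $S$ if and only if it takes the value $1$ at $t$, and the same is true for $S'$. Hence $S=S'$. By genericity again, (\ref{eqn:characters}) implies that matching summands have the same character on all of~$S$.

Finally, the powers of $z$ are Zariski dense in $G/H=T/S$. This group is connected, so the same is true of the powers of $z^n$. Thus $T$ is the Zariski closure of the group generated by $S$ and any one element $z^n\theta_x$. The same applies to $T'$, so (\ref{eqn:Frobenius}) gives $T=T'$. All hypotheses of (\ref{prop:roots}) are now satisfied.
\end{proof}

\subsection{\it Proof of~(\ref{thm:main})}
We use the classification of connected split reductive groups over a field of characteristic $0$ (cf.~\cite{Milne}, Chaps.~22--23). Every root datum occurs, and every isomorphism of root data comes from an isomorphism of groups. A representation is determined by its multiset of weights, and the multisets which occur do not depend on the field.

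Attach to each $\lambda$ the root datum of $\Garith(\Lcal_\lambda)^0$ over $\Ebar_\lambda$, together with the multiset of weights of $\sigma_\lambda$. By (\ref{prop:compare}), the isomorphism class of this pair is independent of $\lambda$: for both groups there, the weights are the $r$ diagonal entries of $T=T'$. Take $F$ as in (\ref{prop:split}). Let $G_0$ be the split $F$-group with this root datum, and let $\sigma_0$ be its representation with these weights.

For each finite place $\lambda\nmid p$ of $F$, the groups $G_0\otimes_FF_\lambda$ and $\Garith(\Lcal_\lambda)^0\otimes_{E_\lambda}F_\lambda$ are both split. There is an isomorphism of their root data which carries the weights of $\sigma_0$ to those of $\sigma_\lambda$. An isomorphism of groups inducing it satisfies (i) and~(ii).
\qed

\begin{remark}
\label{rmk:Lafforgue}
If one grants the Langlands correspondence, then (\ref{prop:compare}) needs neither limit pairs nor \S\ref{sect:constituents}. By \cite{Lafforgue}, Th.~VII.6, an irreducible sheaf on $X$ with determinant of finite order is compatible with an irreducible sheaf of the other kind. Each $\Mcal_i$ is the twist of such a sheaf by some $c^{\deg}$ (cf.~\cite{WeilII}, Prop.~1.3.4). Here $c$ is also a $\lambda'$-adic unit, since the Frobenius eigenvalues of $\Mcal_i$ occur in $\Mcal'$. So each $\Mcal_i$ is compatible with an irreducible sheaf $\Mcal'_i$, and $\bigoplus_i\Mcal'_i\cong\Mcal'$ by \v{C}ebotarev's theorem. We may assume that $\dim T\ge\dim T'$. For each closed point $x$, conjugate the semisimple parts of $\Frob_x$ in $G$ and $G'$ to elements $t_x\in T$ and $t'_x\in T'$. The $t_x$ are Zariski dense in the quotient of $T$ by the Weyl group, hence in $T$. Since $T$ is irreducible, a single permutation of the entries carries $t_x$ to $t'_x$ for a Zariski dense set of the $t_x$. After reordering the basis, we get $T\subseteq T'$, hence $T=T'$, and $\Mcal_i$ and $\Mcal'_i$ have the same character on $T$. Now apply (\ref{prop:roots}) with $S=T$.
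\end{remark}

\end{document}
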